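\documentclass[runningheads,a4paper]{llncs}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,a4wide}

\newcommand{\abc}[3]{$#1 \,|\, #2 \,|\, #3$}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\sm}{\setminus}

\begin{document}
\mainmatter

\title{Approximation Schemes for Parallel Machines\\ under Time-of-Use Tariffs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Parallel Machines under Time-of-Use Tariffs}
\institute{}
\maketitle

\begin{abstract}
We study preemptive scheduling in which every time slot has a price that is
due if the slot is used. The objective is the total weighted completion time
plus the price of the used slots. Chen, Megow, Rischke, Stougie and Verschae
gave a polynomial-time approximation scheme (PTAS) for a single machine and
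left the case of several machines open. We give an efficient PTAS for every
fixed number of uniformly related machines. When the number of machines is
part of the input, we give a second scheme. It runs in polynomial time if the
weights are polynomially bounded, and also if the machines are identical and
the time horizon is polynomially bounded. Finally, we show that with an
unbounded number of machines there is no efficient PTAS unless FPT${}={}$W[1],
even for identical machines and two tariffs, and that a PTAS without
restrictions on the numbers would yield one for unsplittable flow cover.
\end{abstract}

\section{Introduction}

A firm that opens a workshop for a shift, or rents a multi-processor server
for an hour, pays one price and may then use all the machines. This price often
depends on the time of day. The firm must therefore decide both when to operate
and how to schedule its jobs, and it has to weigh cheap hours against early
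delivery.

For the total weighted completion time, this trade-off is well understood on
one machine, where Chen et al.~\cite{CMRSV} found a PTAS. On one machine a
schedule is just a job sequence together with a set of time slots. With two
machines this is no longer so. A long job of negligible weight may have to run
alongside far more important jobs in order to finish before a period of high
prices. Its exact progress matters, since the smallest delay can push it into
that period. Decisions at very different time scales thus become linked. The
goal of this paper is to control these links and to obtain approximation
schemes for parallel machines.

\subsection{Problem definition}

There is a set $J$ of $n$ jobs, all available at time $0$. Job $j$ has an
integer size $p_j\ge1$ and a rational weight $w_j\ge0$. There are $m\le n$
machines with rational speeds $s_1\ge\dots\ge s_m>0$. Jobs may be interrupted
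at any time and resumed on any machine. At each moment a job runs on at most
one machine, and a machine runs at most one job. We write $C_j$ for the
completion time of $j$, and $p(S)$ and $w(S)$ for the total size and weight of
a set $S\subseteq J$.

The time horizon $[0,H)$ consists of unit slots $[t,t+1)$, each with a rational
tariff $e(t)\ge0$. The tariff function is piecewise constant and is given by
its pieces, so $H$ may be exponential in the input length $|I|$. We assume that
the jobs fit into the horizon. As in~\cite{CMRSV}, a slot in which any machine
works for any length of time is paid for once and in full. The sum of these
payments is the \emph{utilization cost} $E$. We minimize $\sum_jw_jC_j+E$ and
denote the optimum by $\OPT$. The problem is written
\abc{Q}{pmtn}{\sum w_jC_j+E}, with $Qm$ in place of $Q$ if $m$ is fixed, and
with $P$ if all speeds are $1$. A PTAS is \emph{efficient} (an EPTAS) if its
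running time is $f(\eps)|I|^{O(1)}$ for a computable function $f$.

\subsection{Related work}

Time-dependent slot costs were studied by Wan and Qi~\cite{WQ} without
preemption and by Kulkarni and Munagala~\cite{KM} with preemption. The work
closest to ours is that of Chen et al.~\cite{CMRSV}. They solve
\abc{1}{pmtn}{\sum C_j+E} and the makespan problem on unrelated machines
exactly. For \abc{1}{pmtn}{\sum w_jC_j+E} they give a scheme with running time
$2^{O(\eps^{-2}\log^3(1/\eps))}|I|^{O(1)}$, and they ask about the
approximability of this objective on several machines. Their scheme builds on
that of Megow and Verschae~\cite{MV} for one machine of varying speed. The
single-machine problem is strongly NP-hard already for two tariffs~\cite{WSC}.

Without tariffs, approximation schemes for the total weighted completion time
are known for identical~\cite{Afrati} and related machines~\cite{CK01,EL}. They
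round job sizes and stretch time. Under tariffs, either step can increase the
cost by an unbounded factor.

If the set of usable slots is given, the problem on identical machines becomes
a special case of \abc{P}{pmtn}{\sum f_j(C_j)} with nondecreasing functions
$f_j$. For that problem Bansal and Batra~\cite{BB} obtained a constant factor,
improving on Moseley~\cite{Moseley}. For one machine with release dates,
Armbruster, Rohwedder and Wiese~\cite{ARW} achieve the factor $2+\eps$ in
quasi-polynomial time for quasi-polynomially bounded sizes. We know of no
earlier approximation scheme for our problem, even on two identical machines.

General cost functions are closely tied to \emph{unsplittable flow cover}
(UFP-cover)~\cite{BP,HMW}, which we define in Section~\ref{sec:hard}. To our
knowledge, the best polynomial-time ratio for UFP-cover is still
$4$~\cite{BarNoy}. It has a quasi-polynomial scheme for quasi-polynomially
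bounded sizes~\cite{HMW}, and it is W[1]-hard~\cite{CMW}.

\subsection{Our contribution}

Our main result is an EPTAS for \abc{Qm}{pmtn}{\sum w_jC_j+E} for every fixed
$m$ (Section~\ref{sec:eptas}). Speeds, sizes, weights and tariffs are
arbitrary. The case $m=1$ is the theorem of Chen et al., with the same bound on
the running time. By strong NP-hardness, there is no fully polynomial scheme
unless P${}={}$NP.

From~\cite{CMRSV} we take the outline of a dynamic program over rounded budgets
and sets of unfinished jobs. From~\cite{MV} we take the ideas of working with
levels of remaining weight, ordering light jobs by density, and forgetting
distant levels. Three further ingredients deal with parallel machines. First,
the amount of machine time bought before a deadline can be rounded to
polynomially many values by buying a few more slots. Second, everything that
late jobs demand of the earlier schedule is expressed by at most $m-1$ of them.
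Third, an exchange lemma tells us when one set of unfinished jobs may replace
another. On one machine it suffices to compare total sizes. We show that on $m$
machines a margin of $O(m)$ jobs suffices, and that it can be checked for each
deadline separately.

In Section~\ref{sec:many} the number of machines is part of the input. We
combine enumeration with a linear program and obtain a PTAS for polynomially
bounded integer weights. This includes \abc{Q}{pmtn}{\sum C_j+E}. On identical
machines the same algorithm is a PTAS for arbitrary weights if the tariffs are
listed slot by slot.

We do not obtain a PTAS when $m$, the weights and the horizon are all
unrestricted. Section~\ref{sec:hard} shows that any ratio below $4$ for this
case would give a ratio below $4$ for UFP-cover. It also shows that our EPTAS
cannot be extended to unbounded $m$ unless FPT${}={}$W[1].

\section{An EPTAS for a fixed number of related machines}
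\label{sec:eptas}

This section proves our main result.

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1/2]$, a $(1+\eps)$-approximate schedule for
\abc{Q}{pmtn}{\sum w_jC_j+E} can be computed in time
\[
2^{O(\eps^{-2}\log^3(m/\eps))}\cdot(|I|/\eps)^{O(m)} .
\]
In particular, there is an EPTAS for every fixed number of machines.
\end{theorem}

We first describe schedules by chains of job sets. We then give a dynamic
program that optimizes over the chains in a given family of sets, and finally
we construct a small family that contains a near-optimal chain. We assume that
$1/\eps\ge14$ is an integer and prove the ratio $1+O(\eps)$. The constant is
absolute, so rescaling $\eps$ gives the theorem.

\subsection{Preliminaries and scheduling in operating time}
\label{sec:prelim}

Put $s_k=0$ for $k>m$ and $\sigma(k)=s_1+\dots+s_k$. The function $\sigma$ is
nondecreasing and concave, and $\sigma(0)=0$. A set of jobs with deadlines
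$d_j$ is \emph{feasible} if all deadlines can be met on machines that are
always available. We use the following classical criterion.

\begin{lemma}[Federgruen and Groenevelt~\cite{FG}]\label{lem:flow}
A set of jobs with deadlines is feasible if and only if each of its subsets $S$
satisfies
\[
p(S)\le\rho(S):=\int_0^\infty\sigma\big(|\{j\in S:d_j>x\}|\big)\,\mathrm{d}x .
\]
In that case a schedule can be computed in polynomial time.
\end{lemma}

This is the cut condition for the flow network of~\cite{FG}. There, an interval
of length $q$ between consecutive deadlines has a node for each $k\le m$. The
node accepts $q(s_k-s_{k+1})$ units from each job that is not yet due, and $k$
times this amount in total. Hence $a$ such jobs can send
$q\sum_k(s_k-s_{k+1})\min\{k,a\}=q\sigma(a)$ units.

\subsubsection{Rounding.}
If all weights are zero, we compute the minimum makespan without tariffs, round
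it up, and buy that many cheapest slots. This is optimal. Otherwise let
$w_{\min}$ be the smallest positive weight, and put
\begin{equation}\label{eq:delta}
\Delta:=\min\{w(J)/w_{\min},\ s_1H\}\ge1 .
\end{equation}
We have $w(J)/s_1\le\OPT\le H(w(J)+\max_te(t))$. By trying polynomially many
powers of two, we may assume that we know a number $B$ with
$\OPT\le B\le2\,\OPT$. In an optimal schedule, every job of positive weight
completes by time $\min\{H,B/w_{\min}\}$.

Let $\tau=\eps B/w(J)$. List the numbers $\tau(1+\eps)^k$, $k=0,1,\dots$, up to
the first one that is at least $\min\{H,B/w_{\min}\}$. Round those above
$1/\eps$ up to integers, delete those that are at least $H$, and add $H$. This
gives grid points $t_1<\dots<t_L=H$. Since
$\min\{H,B/w_{\min}\}/\tau\le\Delta/\eps$, we have
\[
L=O\big(\eps^{-1}\log(\Delta/\eps)\big).
\]
Let $t_0=0$. \emph{Window} $i$ is $[t_{i-1},t_i)$, and its length is $\ell_i$.
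Our unit of cost is $\eta:=\eps B/L$.

Having fixed the grid, we raise each zero weight to $\eps B/(nH)$ and round all
weights up to integer powers of $1+\eps$. From now on $w_j$ denotes the new
weight. Jobs of equal weight form a \emph{class}. We fix an order of each class
by nonincreasing size. A set of jobs is \emph{sorted} if it meets every class
in an initial segment.

Only slots before time $1/\eps$ can be cut by a grid point. We guess which of
these slots a fixed optimal schedule uses, which gives at most $2^{1/\eps}$
cases. We pay their price $E_0$ in advance and forbid the other slots before
$1/\eps$. All later slots are \emph{for sale}. The time in prepaid and bought
slots is \emph{operating time}. For $t<t'$ in $\{t_0,\dots,t_L\}$, let
$\kappa(t,t',b)$ be the largest operating time in $[t,t')$ that can be reached
by spending at most $b$ on slots for sale. Buying the cheapest slots first
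attains this value, so it is computable in polynomial time.

\subsubsection{Chains.}
A \emph{chain} is a sequence $J=U_1\supseteq\dots\supseteq U_L$, and we set
$U_{L+1}=\emptyset$. The set $U_i$ contains the jobs that may run in window
$i$. Let $i(j)=\max\{i:j\in U_i\}$. A \emph{solution} consists of a chain and a
set of bought slots such that the operating times $q_1,\dots,q_L$ of the
windows satisfy
\begin{equation}\label{eq:feas}
p(S)\le\sum_{i=1}^Lq_i\,\sigma(|S\cap U_i|)\qquad\text{for all }S\subseteq J.
\end{equation}
Its \emph{cost} is $\sum_i\ell_iw(U_i)=\sum_jw_jt_{i(j)}$ plus the price of the
bought slots.

Condition~\eqref{eq:feas} says that the deadlines $d_j=q_1+\dots+q_{i(j)}$ are
feasible. We can therefore compute a schedule by Lemma~\ref{lem:flow} and lay
it out in the operating time. Job $j$ then completes by $t_{i(j)}$, so a
solution of cost $Z$ yields a schedule of cost at most $E_0+Z$. Among slots of
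equal price in a window we always buy the earliest ones, so this schedule has
polynomial size. Our algorithms run over all guesses and return the best
schedule found. We analyze the run with the correct guesses.

\begin{lemma}\label{lem:ref}
There is a solution whose sets are sorted and whose cost $Z^*$ satisfies
$Z^*\le2B$ and $E_0+Z^*\le(1+O(\eps))\OPT$.
\end{lemma}
\begin{proof}
Keep the slots of the optimal schedule, and let $t_{i(j)}$ be the first grid
point not before $C_j$. This gives a solution. If $j$ originally had positive
weight, then $t_{i(j)}\le(1+\eps)^2(C_j+\tau)$. The other jobs cost at most
$\eps B$ in total before the weights are rounded. Hence
\[
E_0+Z^*\le(1+\eps)\big((1+\eps)^2(\OPT+\eps B)+\eps B\big),
\]
which implies both bounds.

Suppose that $j$ precedes $k$ in a class and $i(j)<i(k)$. Exchange their
deadlines. The cost does not change, and $\rho(S)$ can decrease only if $k\in S$
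and $j\notin S$. In that case its new value is the old value of $\rho(S-k+j)$,
which is at least $p(S-k+j)\ge p(S)$. So we still have a solution. Finitely many
exchanges make all sets sorted. \qed
\end{proof}

\subsection{Dynamic programming algorithm}

The deadlines $q_1+\dots+q_i$ can take exponentially many values. We first
replace them by values from a small set. Let $N=7L/\eps$ and
\[
\Y=\{\kappa(0,t_i,k\eta):1\le i\le L,\ k=0,\dots,N\}.
\]

\begin{definition}[Plan]
A plan consists of a chain, values $y_1\le\dots\le y_L$ from $\Y$, and integers
$b_i\ge\ell_iw(U_i)/\eta$ with $\sum_ib_i\le N$. With
$q_i:=\kappa(t_{i-1},t_i,\,b_i\eta-\ell_iw(U_i))$, we require that
\begin{enumerate}
\item[(P1)] $y_i\le q_1+\dots+q_i$ for all $i$, and
\item[(P2)] $J$ is feasible with the deadlines $d_j=y_{i(j)}$.
\end{enumerate}
The value of the plan is $\eta\sum_ib_i$.
\end{definition}

By (P1) and (P2), a plan gives a solution whose cost is at most its value. The
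converse holds up to a small loss.

\begin{lemma}\label{lem:plan}
For every solution of cost $Z\le5B$ there is a plan with the same chain and
value at most $Z+2\eps B$.
\end{lemma}
\begin{proof}
Fix $i$ and list the slots for sale before $t_i$ by nondecreasing price.
Suppose that the solution buys $a$ of them. Let $c\le5B$ be the price of the
first $a$ slots of the list, and let $k=\lceil c/\eta\rceil\le N$. The budget
$k\eta$ pays for the first $a'\ge a$ slots, where $a'$ is maximal. The slots in
positions $a+1,\dots,a'$ together cost at most $k\eta-c<\eta$. The $r$-th slot
of the list that the solution does not buy has position at most $a+r$. So we
can buy $a'-a$ additional slots for less than $\eta$. This raises the operating
time before $t_i$ to $\hat y_i:=\kappa(0,t_i,k\eta)\in\Y$.

Determine these additional slots for each $i$, always with respect to the
original solution, and buy them all. This costs at most $L\eta=\eps B$. Put
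$y_i=\max_{h\le i}\hat y_h$. Then $y_i$ is at least the old operating time
before $t_i$, which gives (P2), and at most the new one. Let $b_i\eta$ be
$\ell_iw(U_i)$ plus the price now paid in window $i$, rounded up to a multiple
of $\eta$. Then $q_i$ is at least the new operating time in window $i$, which
gives (P1). The rounding adds at most $\eps B$, and
$\sum_ib_i\le(5+2\eps)B/\eta\le N$. \qed
\end{proof}

Condition (P2) involves jobs from all windows at once. The next lemma lets us
verify it while remembering fewer than $m$ jobs. Its proof uses the standard
fact that the minimizers of a parametric submodular function are
nested~\cite{Topkis}; we include the argument.

\begin{lemma}\label{lem:kernel}
Let $A$ be a set of $m$ jobs with deadlines, and let $T$ be the smallest of
these deadlines. From $A$ alone we can compute, in time $2^m$ times a
polynomial, a proper subset $A^-\subset A$ with the following property. For
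every set $Q$ of other jobs with deadlines at most $T$, the set $A\cup Q$ is
feasible if and only if $A^-\cup Q$ is feasible and
\begin{equation}\label{eq:test}
p(A)+p(Q)\le\rho(A).
\end{equation}
\end{lemma}
\begin{proof}
For $S\subseteq A$ and $\mu\in\mathbb{R}$ define
\[
\gamma(S)=\int_T^\infty\sigma(|\{j\in S:d_j>x\}|)\,\mathrm{d}x-p(S),
\qquad\gamma_\mu(S)=\gamma(S)+\mu|S| .
\]
The function $\gamma$ is submodular because $\sigma$ is concave. Let $A^-$
minimize $(\gamma(S)-\gamma(A))/(m-|S|)$ over the proper subsets $S$ of $A$,
and let $\lambda$ be the minimum. Then both $A$ and $A^-$ minimize
$\gamma_\lambda$.

Since $|A|=m$, we have $\rho(A\cup Q')=\rho(A)$ for all $Q'\subseteq Q$. Hence
the two conditions are necessary. Now assume that they hold, and fix
$Q'\subseteq Q$. For $S\subseteq A$,
\[
\rho(S\cup Q')-p(S\cup Q')=\gamma(S)+\psi(|S|),
\]
where $\psi(k)=\int_0^T\sigma(k+|\{j\in Q':d_j>x\}|)\,\mathrm{d}x-p(Q')$ is
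concave in $k$. By assumption this expression is nonnegative for $S=A$ and for
$S\subseteq A^-$. It suffices to show that one of these sets minimizes it.

Let $S$ be a minimizer. By concavity there is a number $\mu$ with
$\psi(k)\le\psi(|S|)+\mu(k-|S|)$ for $k=0,\dots,m$. For every $S'\subseteq A$,
\[
0\le\gamma(S')+\psi(|S'|)-\gamma(S)-\psi(|S|)\le\gamma_\mu(S')-\gamma_\mu(S).
\]
Thus $S$ minimizes $\gamma_\mu$, and every minimizer of $\gamma_\mu$ also
minimizes our expression. If $\mu\le\lambda$, then $A$ minimizes $\gamma_\mu$,
because $\gamma_\mu(S')=\gamma_\lambda(S')-(\lambda-\mu)|S'|$. If
$\mu>\lambda$, submodularity gives
\[
\gamma_\mu(S\cap A^-)+\gamma_\lambda(S\cup A^-)
\le\gamma_\mu(S)+\gamma_\lambda(A^-)-(\mu-\lambda)|S\sm A^-| .
\]
As $S$ minimizes $\gamma_\mu$ and $A^-$ minimizes $\gamma_\lambda$, it follows
that $S\subseteq A^-$. \qed
\end{proof}

We test (P2) by a \emph{scan} of the jobs in order of nonincreasing deadline.
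The scan keeps a set $A$ of jobs with their deadlines, initially empty, and
adds the jobs to it one at a time. Whenever $|A|=m$, it checks~\eqref{eq:test}
with $Q$ the set of unscanned jobs. If the check fails, the scan rejects, and
otherwise it replaces $A$ by $A^-$. At the end it accepts if the remaining set
$A$ is feasible. By Lemma~\ref{lem:kernel} and induction, the scan accepts
exactly when (P2) holds. No step uses the deadlines of unscanned jobs, so we
can choose these later.

\begin{lemma}\label{lem:dp}
Let $\F$ be a given family of job sets. Suppose that some solution of cost
$Z\le5B$ has all its sets in $\F$. Then a solution of cost at most $Z+2\eps B$
can be computed in time $|\F|^2(|I|/\eps)^{O(m)}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:plan}, it suffices to find a plan of minimum value with sets
in $\F$. We choose the triples $(U_i,y_i,b_i)$ for $i=L,\dots,1$. A state is a
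tuple $[i,U_i,y_i,\beta,A]$, where $\beta=b_i+\dots+b_L$ and $A$ is the set
kept by the scan after it has read $U_i$. A partial plan also has a label
\[
R_i=\max\{y_i,R_{i+1}\}-q_i,\qquad R_{L+1}=0 .
\]
Unfolding this recursion gives $R_1=\max_i(y_i-q_1-\dots-q_i)$. So (P1) is
equivalent to $R_1\le0$.

We start from $[L+1,\emptyset,\max\Y,0,\emptyset]$. A transition from
$[i+1,U_{i+1},y_{i+1},\beta,A]$ chooses a set $U_i\in\F$ containing $U_{i+1}$,
a value $y_i\le y_{i+1}$ in $\Y$, and an integer $b_i$ with
$\ell_iw(U_i)/\eta\le b_i\le N-\beta$. It continues the scan with the jobs of
$U_i\sm U_{i+1}$, in order of their indices and with deadline $y_i$. The
transition is discarded if the scan rejects.

The available transitions depend only on the state, and the new label is a
nondecreasing function of the old one. Hence it suffices to keep, for each
state, one partial plan with the smallest label. Among the states
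$[1,J,y_1,\beta,A]$ with label at most $0$ and feasible $A$, we return one with
the smallest $\beta$.

There are $O(L|\F||\Y|N(n|\Y|+1)^{m-1})$ states. Each has $O(|\F||\Y|N)$
transitions, and a transition takes time $2^m(|I|/\eps)^{O(1)}$. Since $L$, $N$
and $|\Y|$ are polynomial in $|I|/\eps$, the bound follows. \qed
\end{proof}

\subsection{Trimming the state space}

It remains to find a small family $\F$. We first show when one chain may
replace another.

\subsubsection{Exchanging Jobs.}
For job sets $X'$, $X$ and $S$ let
\[
g_S(X',X)=p\big(X'\sm(X\cup S)\big)-p(X\sm X').
\]
This is the size gained by passing from $X$ to $X'$, if new jobs that lie in
$S$ are not counted.

\begin{definition}[Domination]
The set $X'$ dominates $X$ if
$g_S(X',X)\ge m\cdot\max\{p_j:j\in X\sm X'\}$ for all $S\subseteq J$ with
$|S|\le m$. The maximum of the empty set is $0$.
\end{definition}

Adding a job $j$ to $X'$ never decreases $g_S$, and it increases $g_S$ by $p_j$
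if $j\notin S$. Removing a job from $X$ does not decrease $g_S$ either. So
domination is preserved when $X'$ grows or $X$ shrinks. The only set that
dominates $J$ is $J$ itself.

\begin{lemma}\label{lem:exchange}
Let $U$ and $U'$ be chains such that $U'_i$ dominates $U_i$ for every $i$. If
$U$ satisfies~\eqref{eq:feas}, then so does $U'$, with the same
$q_1,\dots,q_L$.
\end{lemma}
\begin{proof}
Let $\rho(S)$ and $\rho'(S)$ be the right-hand sides of~\eqref{eq:feas} for the
two chains, and let $i'(j)=\max\{i:j\in U'_i\}$. Call $j$ \emph{advanced} if
$i'(j)<i(j)$. Choose $S$ to maximize $p(S)-\rho'(S)$, and put
$k_h=|S\cap U'_h|$. If $S$ has no advanced job, then
$p(S)\le\rho(S)\le\rho'(S)$ and we are done.

Otherwise let $i$ be the largest index such that $k_i>m$, or $i=i'(a)$ for an
advanced job $a\in S$. The set $A=S\cap U'_{i+1}$ has at most $m$ jobs, and
none of them is advanced. Let $\pi=\max\{p_j:j\in U_{i+1}\sm U'_{i+1}\}$. We
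claim that
\begin{equation}\label{eq:claim}
\sum_{h\le i}q_h\big(\sigma(m)-\sigma(k_h)\big)\le m\pi .
\end{equation}
If $k_i>m$, the left-hand side is zero. Otherwise the job $a$ lies in
$U_{i+1}\sm U'_{i+1}$, and the choice of $S$ gives
\[
\pi\ge p_a\ge\rho'(S)-\rho'(S-a)=\sum_{h\le i}q_hs_{k_h}.
\]
Since $\sigma(m)-\sigma(k)\le ms_k$ for all $k\ge1$, the claim follows.

Now let $\tilde S=A\cup(J\sm U_{i+1})$. For $h>i$ we have
$\tilde S\cap U_h=A\cap U_h\subseteq S\cap U'_h$, because no job of $A$ is
advanced. For $h\le i$ we have $\sigma(|\tilde S\cap U_h|)\le\sigma(m)$.
Together with~\eqref{eq:claim}, this gives $\rho(\tilde S)\le\rho'(S)+m\pi$.

On the other hand, $\tilde S\sm S\supseteq U'_{i+1}\sm(U_{i+1}\cup A)$ and
$S\sm\tilde S\subseteq U_{i+1}\sm U'_{i+1}$. Therefore
\[
p(\tilde S)-p(S)\ge g_A(U'_{i+1},U_{i+1})\ge m\pi .
\]
The last step is domination, and it is trivial for $i=L$. We conclude that
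$p(S)-\rho'(S)\le p(\tilde S)-\rho(\tilde S)\le0$. \qed
\end{proof}

\subsubsection{A Small Family.}
Define \emph{levels} $W_u=(1+\eps)^{u-1}\min_jw_j$ for $u=0,\dots,\nu$, where
$\nu$ is the first index with $W_\nu\ge w(J)$. Then $\nu$ is polynomial in
$|I|/\eps$, and
\begin{equation}\label{eq:geom}
\sum_{v\le u}W_v\le2W_u/\eps .
\end{equation}
Let $\Lambda_u=\{j:w_j\le\eps^2W_u/m\}$. These sets grow with $u$, each is a
union of classes, and $\Lambda_0=\emptyset$.

We list $\Lambda_u$ twice, once by nonincreasing density $p_j/w_j$ and once by
nonincreasing size. We cut each list into consecutive blocks, closing a block
as soon as its weight reaches $\eps^2W_u$. Every block has weight at most
$2\eps^2W_u$, and all but the last have weight at least $\eps^2W_u$. A union of
initial blocks is called a \emph{density prefix} or a \emph{size prefix} of
$\Lambda_u$, respectively.

For $1\le u\le\nu$, let $\G_u$ consist of all unions of three sets:
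\begin{itemize}
\item a sorted subset of $J\sm\Lambda_u$ of weight at most $W_u$,
\item a density prefix of $\Lambda_u$ of weight at most $2W_u$, and
\item a size prefix of $\Lambda_u$ of weight at most $2W_u$.
\end{itemize}
At most $c:=\lceil\log_{1+\eps}(m/\eps^2)\rceil+1$ classes can contribute to
the first set, each with fewer than $m/\eps^2$ jobs. Hence
$|\G_u|\le(m/\eps^2)^c(2/\eps^2+2)^2$. The possible contributions of one class,
or of one list, are nested. So the union of all members of $\G_u$ has weight at
most $(c+4)W_u$.

For $v\le0$ set $\G_v=\{\emptyset\}$. Let $\widehat\Gamma_u$ be the union of
all members of all $\G_v$ with $v\le u$, and let
$r=\lceil\log_{1+\eps}(2(c+4)/\eps^2)\rceil$. By~\eqref{eq:geom},
\begin{equation}\label{eq:old}
w(\widehat\Gamma_{u-r})\le\eps W_u .
\end{equation}
Our family is
\[
\F=\big\{\widehat\Gamma_{u-r}\cup\Gamma_{u-r+1}\cup\dots\cup\Gamma_u\ :\
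0\le u\le\nu,\ \Gamma_v\in\G_v\big\}.
\]
Both $c$ and $r$ are $O(\eps^{-1}\log(m/\eps))$. Thus
$|\F|\le(\nu+1)\,2^{O(\eps^{-2}\log^3(m/\eps))}$, and $\F$ can be listed within
this bound times a polynomial.

\begin{lemma}\label{lem:family}
For every chain $U$ of sorted sets there is a chain $U'$ of sets in $\F$ such
that, for all $i$, the set $U'_i$ dominates $U_i$ and
$w(U'_i)\le(1+\eps)(1+15\eps)\,w(U_i)$.
\end{lemma}
\begin{proof}
Let $V_u$ be the largest of the sets $U_1,\dots,U_{L+1}$ that has weight at
most $W_u$. Then $\emptyset=V_0\subseteq\dots\subseteq V_\nu=J$. A job
\emph{enters} at the first level $u$ for which it lies in $V_u$. It is
\emph{light} if it belongs to $\Lambda_u$ for this $u$, and \emph{heavy}
otherwise. The heavy jobs of $V_u$ are exactly those in
$\bigcup_{v\le u}(V_v\sm\Lambda_v)$. Let $a_u$ be the total weight of the light
jobs that enter at level $u$.

\smallskip\noindent\emph{Construction.}
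Set $G_0=\emptyset$. For $u=1,\dots,\nu$, let $D_u$ be the shortest density
prefix of $\Lambda_u$ with
\begin{equation}\label{eq:target}
w(D_u\sm G_{u-1})\ge a_u+\eps^2W_u ,
\end{equation}
and put $G_u=G_{u-1}\cup(V_u\sm\Lambda_u)\cup D_u$. Let $X_u$ be the shortest
size prefix of $\Lambda_u$ with at least $2m$ jobs outside $G_u$. In either
case, if there is no such prefix we take all of $\Lambda_u$. Finally, let
$\Gamma_u=(V_u\sm\Lambda_u)\cup D_u\cup X_u$.

\smallskip\noindent\emph{Weights.}
The choice of the prefixes gives $w(D_u\sm G_{u-1})\le a_u+3\eps^2W_u$ and
$w(X_u\sm G_u)\le4\eps^2W_u$. The heavy jobs of $V_u$ have weight
$w(V_u)-\sum_{v\le u}a_v$. With~\eqref{eq:geom} we obtain
\[
w(\Gamma_1\cup\dots\cup\Gamma_u)\le w(V_u)+7\eps^2\sum_{v\le u}W_v
\le(1+14\eps)W_u\le2W_u .
\]
In particular $\Gamma_u\in\G_u$. Hence the sets
$V'_u=\widehat\Gamma_{u-r}\cup\Gamma_1\cup\dots\cup\Gamma_u$ belong to $\F$.
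They grow with $u$, we have $V'_0=\emptyset$, and
$w(V'_u)\le(1+15\eps)W_u$ by~\eqref{eq:old}.

\smallskip\noindent\emph{Domination.}
Fix $u\ge1$ and a set $S$ with $|S|\le m$. We first show that
$g_S(G_u,V_u)\ge0$. Let $J_\theta=\{j:p_j/w_j>\theta\}$. Every job set $X$
satisfies $p(X)=\int_0^\infty w(X\cap J_\theta)\,\mathrm{d}\theta$. So it is
enough to prove, for each $\theta$, that
\begin{equation}\label{eq:theta}
w\big(J_\theta\cap(G_u\sm(V_u\cup S))\big)\ge w\big(J_\theta\cap(V_u\sm G_u)\big).
\end{equation}
Let $v$ be the largest level in $\{0,\dots,u\}$ with
$\Lambda_v\cap J_\theta\subseteq G_v$. Let $M$ be the set of light jobs that
enter at the levels $v+1,\dots,u$, and let $M'$ be the disjoint union of the
sets $D_x\sm G_{x-1}$ for $v<x\le u$. For each such $x$, both $D_x$ and
$\Lambda_x\cap J_\theta$ are initial segments of the density list, and the
second is not contained in the first. Thus
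$D_x\subsetneq\Lambda_x\cap J_\theta$. It follows that
$M'\subseteq J_\theta\cap G_u$ and that~\eqref{eq:target} holds at level $x$.

Every job $j\in(J_\theta\cap V_u)\sm M$ lies in $G_u\sm M'$. Indeed, if $j$ is
light, then it enters at a level at most $v$, so
$j\in\Lambda_v\cap J_\theta\subseteq G_v$. If $j$ is heavy and enters at level
$z$, then $j\notin D_x$ for $x\le z$, and $j\in G_z\subseteq G_{x-1}$ for
$x>z$. Consequently,
\[
J_\theta\cap(V_u\sm G_u)\subseteq M\sm M'
\qquad\text{and}\qquad
M'\sm M\subseteq J_\theta\cap(G_u\sm V_u).
\]
If $v=u$, then $M=\emptyset$ and the right-hand side of~\eqref{eq:theta} is
zero. If $v<u$, then~\eqref{eq:target} and $M'\subseteq\Lambda_u$ give
\[
w(M'\sm M)-w(M\sm M')=w(M')-w(M)\ge\eps^2W_u\ge w(M'\cap S).
\]
This proves~\eqref{eq:theta}, and hence $g_S(G_u,V_u)\ge0$.

Now consider $R=V_u\sm(G_u\cup X_u)$, which is a subset of $\Lambda_u\sm X_u$.
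If $R$ is empty, then $G_u\cup X_u$ contains $V_u$ and so dominates it.
Otherwise $X_u\ne\Lambda_u$, and $X_u\sm G_u$ has at least $2m$ jobs. Each of
them is at least as large as every job of $R$, and at least $m$ of them lie
outside $S$. Adding $X_u$ to $G_u$ therefore raises $g_S$ by at least
$m\max_{j\in R}p_j$. In both cases $G_u\cup X_u$ dominates $V_u$, and so does
its superset $V'_u$.

\smallskip\noindent\emph{The new chain.}
For each $i$ let $u$ be the first level with $w(U_i)\le W_u$, and put
$U'_i=V'_u$. As $U_i\subseteq V_u$, the set $U'_i$ dominates $U_i$. In
particular $U'_1=J$, so $U'$ is a chain. If $U_i$ is empty, then $u=0$ and
$U'_i$ is empty. Otherwise $W_u<(1+\eps)w(U_i)$, which gives the bound on the
weight. \qed
\end{proof}

We can now put the pieces together.

\begin{proof}[of Theorem~\ref{thm:main}]
Take the solution of Lemma~\ref{lem:ref}, keep its slots, and replace its chain
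by the one from Lemma~\ref{lem:family}. By Lemma~\ref{lem:exchange} the result
is a solution. Its sets lie in $\F$, and its cost is at most
$(1+\eps)(1+15\eps)Z^*\le5B$. Lemma~\ref{lem:dp} thus yields a schedule of cost
at most
\[
E_0+(1+\eps)(1+15\eps)Z^*+2\eps B\le(1+O(\eps))\OPT .
\]
We run the dynamic program for $2^{1/\eps}|I|^{O(1)}$ guesses. The running time
follows from Lemma~\ref{lem:dp} and the bound on $|\F|$. \qed
\end{proof}

\section{An approximation scheme for any number of related machines}
\label{sec:many}

We now remove $m$ from the exponent. In return, the running time depends on the
parameter $\Delta$ from~\eqref{eq:delta}.

\begin{theorem}\label{thm:many}
For every $\eps\in(0,1/2]$, a $(1+\eps)$-approximate schedule for
\abc{Q}{pmtn}{\sum w_jC_j+E} can be computed in time
$(\Delta/\eps)^{O(1/\eps^3)}|I|^{O(1)}$. This is a PTAS for any number of
machines if the ratio between positive weights is polynomially bounded, or if
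$s_1H$ is.
\end{theorem}

We keep the setting of Section~\ref{sec:prelim}, and let $U^*$ be the chain of
the solution from Lemma~\ref{lem:ref}. The algorithm guesses the expensive
features of this solution and leaves the rest to a linear program. Guessing a
cost vector in small units follows Chekuri and Khanna~\cite{CK05}.

First we guess the price paid in each window $i$, rounded up to a multiple
$b_i\eta$ of $\eta$. Since $\sum_ib_i\le2L/\eps+L$, there are $2^{O(L/\eps)}$
possibilities. We buy the operating time $q_i=\kappa(t_{i-1},t_i,b_i\eta)$ in
window $i$. The chain $U^*$ satisfies~\eqref{eq:feas} for these values, and the
price has grown by at most $\eps B$.

Let $J^v$ be the class of weight $(1+\eps)^v$, and let
$c_{iv}=\ell_i(1+\eps)^v$. A chain $U$ has scheduling cost
$\sum_{i,v}c_{iv}|U_i\cap J^v|$. Call the pair $(i,v)$ \emph{expensive} if
$c_{iv}\ge\eps\eta$, and \emph{cheap} otherwise. We guess
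$n_{iv}=|U^*_i\cap J^v|$ for all expensive pairs.

\begin{lemma}\label{lem:count}
There are $2^{O(L/\eps^2)}$ nonnegative integer vectors $(n_{iv})$, indexed by
the expensive pairs, with $\sum c_{iv}n_{iv}\le2B$.
\end{lemma}
\begin{proof}
Put $\bar c_{iv}=c_{iv}/(\eps\eta)\ge1$. Each vector satisfies
$\sum\bar c_{iv}n_{iv}\le2L/\eps^2$. Their number is therefore at most
\[
2^{2L/\eps^2}\prod_{(i,v)}\sum_{k\ge0}2^{-k\bar c_{iv}}
\le2^{2L/\eps^2}\exp\Big(2\sum_{(i,v)}2^{-\bar c_{iv}}\Big),
\]
where we used $1/(1-x)\le e^{2x}$ for $0\le x\le1/2$. For fixed $i$, the
$(k+1)$-th smallest value $\bar c_{iv}$ is at least $(1+\eps)^k\ge1+k\eps$. So
the last sum is $O(L/\eps)$. \qed
\end{proof}

These vectors can be listed by backtracking. For each of them we solve the
following linear program with nonnegative variables. Here $x_{jh}$ is the share
of job $j$ that has deadline $t_h$. For $i\le h$, the variable $z_{jhik}$ is
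the time this share spends on machine $k$ in window $i$. We abbreviate
$\xi_{iv}=\sum_{j\in J^v}\sum_{h\ge i}x_{jh}$.
\begin{alignat}{2}
\min\quad&\textstyle\sum_{i,v}c_{iv}\xi_{iv}\notag\\
\text{s.t.}\quad&\textstyle\sum_hx_{jh}=1&&\text{for all }j,\notag\\
&\textstyle\sum_{i\le h}\sum_ks_kz_{jhik}\ge p_jx_{jh}\qquad
  &&\text{for all }j,h,\label{lp:work}\\
&\textstyle\sum_kz_{jhik}\le q_ix_{jh}
  &&\text{for all $j$ and }i\le h,\label{lp:job}\\
&\textstyle\sum_j\sum_{h\ge i}z_{jhik}\le q_i
  &&\text{for all }i,k,\label{lp:machine}\\
&\xi_{iv}=n_{iv}&&\text{for all expensive }(i,v).\notag
\end{alignat}
Given an optimal solution, let $U_i$ consist of the first
$\lceil\xi_{iv}\rceil$ jobs of each class $J^v$. These sets form a chain.

\begin{lemma}\label{lem:round}
The chain $U$ satisfies~\eqref{eq:feas}.
\end{lemma}
\begin{proof}
Write $x^+=\max\{x,0\}$. Fix $S\subseteq J$, and put $k_i=|S\cap U_i|$,
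$\lambda_i=s_{k_i+1}$ and $a_h=\sum_{i\le h}q_i\lambda_i$. Then
\[
\sum_k(s_k-\lambda_i)^+=\sigma(k_i)-k_i\lambda_i
\qquad\text{and}\qquad
\sum_{j\in S}a_{i(j)}=\sum_iq_ik_i\lambda_i .
\]
Insert $s_k\le\lambda_i+(s_k-\lambda_i)^+$ into~\eqref{lp:work} and
apply~\eqref{lp:job}. This gives
$x_{jh}(p_j-a_h)^+\le\sum_{i\le h}\sum_k(s_k-\lambda_i)^+z_{jhik}$. Summing over
$j$ and $h$ and using~\eqref{lp:machine}, we get
\begin{equation}\label{eq:dual}
\sum_{j,h}x_{jh}(p_j-a_h)^+\le\sum_iq_i\big(\sigma(k_i)-k_i\lambda_i\big).
\end{equation}

Next we show that every class $J^v$ satisfies
\begin{equation}\label{eq:monge}
\sum_{j\in J^v}(p_j-a_{i(j)})^+\le\sum_{j\in J^v}\sum_hx_{jh}(p_j-a_h)^+ .
\end{equation}
The number $(p-a)^+$ is the measure of $\{\theta:a\le\theta<p\}$, so we may
compare the two sides for each $\theta$. Let $i$ be the first index with
$a_i>\theta$. If there is none, let $i=L+1$ and $\xi_{iv}=0$. The jobs of $J^v$
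that are larger than $\theta$ are the first $M$ jobs of the class, for some
$M$. On the left we count those among them that are not in $U_i$, and their
number is $(M-\lceil\xi_{iv}\rceil)^+$. On the right we count their shares with
$h<i$, and these add up to at least $(M-\xi_{iv})^+$. This
proves~\eqref{eq:monge}.

By~\eqref{eq:monge} and~\eqref{eq:dual},
\[
p(S)\le\sum_{j\in S}a_{i(j)}+\sum_{j\in J}(p_j-a_{i(j)})^+
\le\sum_iq_i\sigma(k_i),
\]
as required. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:many}]
For the correct guesses, a schedule for $U^*$ gives a feasible point of the
linear program. So the optimal value is at most $\sum_i\ell_iw(U^*_i)$.
Rounding up changes $\xi_{iv}$ only for cheap pairs, and by less than one. For
fixed $i$, the cheap coefficients $c_{iv}$ are distinct terms of a geometric
sequence and are smaller than $\eps\eta$, so they sum to at most $2\eta$. The
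rounding thus costs at most $2\eps B$. By Lemma~\ref{lem:round} we obtain a
solution, and its cost is at most $Z^*+3\eps B$. By Lemma~\ref{lem:count} and
the bound on $L$, the number of linear programs is
$2^{O(L/\eps^2)}|I|^{O(1)}=(\Delta/\eps)^{O(1/\eps^3)}|I|^{O(1)}$. \qed
\end{proof}

\section{Hardness for an unbounded number of identical machines}
\label{sec:hard}

An instance of UFP-cover consists of a path with edges $f=1,\dots,M$, integer
demands $D_f\ge0$, and tasks $a=1,\dots,K$. Task $a$ uses the edges
$l_a,\dots,r_a$ and has a size $h_a$ and a cost $c_a$, both positive integers.
A set of tasks is a \emph{cover} if, for each edge $f$, its tasks that use $f$
have total size at least $D_f$. The goal is a cover of minimum cost. Cristi,
Mari and Wiese~\cite{CMW} showed that deciding whether there is a cover with at
most $k$ tasks is W[1]-hard with parameter $k$.

\begin{theorem}\label{thm:hard}
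Consider \abc{P}{pmtn}{\sum w_jC_j+E} with two distinct tariffs, where $m$ is
part of the input. A polynomial-time $\alpha$-approximation for this problem
yields a polynomial-time $\alpha(1+\eps)$-approximation for UFP-cover, for
every $\eps>0$. The problem has no EPTAS unless FPT${}={}$W[1].
\end{theorem}

We first encode covers by deadlines, and then we use tariffs and weights to put
a price on these deadlines. Give job $j$ the interval $[d_j-p_j,d_j]$. The
\emph{slack} at time $T$ is $mT$ minus the total length of the parts of these
intervals that lie before $T$. On identical machines, integer deadlines are
feasible if and only if the slack is nonnegative for all $T\ge0$. This is the
criterion $\sum_j\min\{p_j,(d_j-T)^+\}\ge p(J)-mT$ of Moseley~\cite{Moseley}.
Bansal and Batra~\cite{BB} use it to reduce scheduling to covering. We use
their picture in the opposite direction.

We may assume that the set of all tasks is a cover and that some demand is
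positive. Let $m=K+1$, and multiply all sizes and demands by $m$. Let $u_f\ge0$
be the total size of the tasks that use $f$, minus $D_f$, and let $u_0=0$. Put
$\Omega=3\sum_ah_a$ and $T_f=f\Omega$. For each task $a$ we create a
\emph{task job} with an early and a late deadline,
\[
d_a^-=T_{r_a}+2\sum_{a'<a}h_{a'}+h_a,\qquad d_a^+=d_a^-+h_a,
\]
and with size $p_a=d_a^+-T_{l_a}$. The intervals $[d_a^-,d_a^+]$ are pairwise
disjoint, and $[d_a^-,d_a^+]$ lies strictly between $T_{r_a}$ and $T_{r_a+1}$.

Let $\Phi_f$ be the total length of the intervals $[T_{l_a},d_a^+]$ within
$[T_{f-1},T_f]$. For each edge $f$ we create $m$ \emph{fillers} with deadline
$T_f$ and size
\[
\varphi_f=\Omega-(\Phi_f+u_f-u_{f-1})/m .
\]
This is an integer. Each task that uses edge $f-1$ contributes at least its
size to $\Phi_f$, so $\Phi_f\ge u_{f-1}$ and $\varphi_f\le\Omega$. Moreover
$\Phi_f+u_f\le K\Omega+\Omega/3<m\Omega$, so $\varphi_f>0$.

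\begin{lemma}\label{lem:cover}
Give each task job one of its two deadlines. Then the set of all jobs is
feasible if and only if the tasks with the late deadline form a cover.
\end{lemma}
\begin{proof}
Fewer than $m$ intervals belong to task jobs. So the slack is nondecreasing on
$[T_{f-1},T_f-\varphi_f]$ and after $T_M$. It is nonincreasing on
$[T_f-\varphi_f,T_f]$, which is covered by $m$ fillers. As the slack at time
$0$ is zero, it suffices to check it at $T_1,\dots,T_M$.

If all task jobs are late, the slack at $T_f$ is
$\sum_{g\le f}(m\Omega-\Phi_g-m\varphi_g)=u_f$. Making $a$ early moves its
interval from $[T_{l_a},d_a^+]$ to $[T_{l_a}-h_a,d_a^-]$. This lowers the slack
at $T_f$ by $h_a$ if $l_a\le f\le r_a$, and leaves it unchanged otherwise.
Hence the deadlines are feasible exactly when, for each $f$, the early tasks
that use $f$ have total size at most $u_f$. This means that the late tasks form
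a cover. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:hard}]
Let $x_1<\dots<x_R$ be the points $T_1,\dots,T_M$ and all $d_a^-,d_a^+$, and
let $x_0=0$. The points $d_a^-$ and $d_a^+$ are consecutive in this list. Fix a
rational $\delta\in(0,1/2]$ and put
\[
\Theta=\Big\lceil\big(x_R+mM+\textstyle\sum_ac_a\big)/\delta\Big\rceil .
\]
The horizon is $H=\Theta^{2R}$. For $k=1,\dots,R$, the last $x_k-x_{k-1}$ slots
before time $\Theta^{2k}$ have tariff $0$. We call them the $k$-th
\emph{stretch}. It lies within $[(1-\delta)\Theta^{2k},\Theta^{2k}]$, so the
stretches are disjoint. All other slots have tariff $\Theta$. When the
stretches are joined together, the $k$-th one becomes $[x_{k-1},x_k)$. A filler
with deadline $x_k$ gets weight $\Theta^{-2k-1}$. A task job with $d_a^+=x_k$
gets weight $c_a\Theta^{-2k}$. The length of this instance is polynomial in
that of the UFP-cover instance and in $\log(1/\delta)$.

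Given a cover of cost $C$, Lemma~\ref{lem:cover} yields a schedule that uses
only the stretches. In it, a filler costs at most $1/\Theta$, an early task job
at most $c_a/\Theta^2$, and a late one at most $c_a$. The total is at most
$C+\delta\le(1+\delta)C$.

Conversely, consider a schedule of cost $Z$. If $Z\ge\Theta/2$, then the set of
all tasks is a cover of cost at most $Z$. Otherwise the schedule uses only the
stretches, and we join them together. A job that then finishes after $x_k$ has
a real completion time of at least $\Theta^{2k+2}/2$. So every filler meets its
deadline and every task job meets its late deadline, since otherwise that job
alone would cost at least $\Theta/2$. By Lemma~\ref{lem:cover}, the tasks whose
jobs miss the early deadline form a cover. Each of these jobs costs at least
$(1-\delta)c_a$. In both cases we find a cover of cost at most $Z/(1-\delta)$.

An $\alpha$-approximate schedule therefore gives a cover within the factor
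$\alpha(1+\delta)/(1-\delta)$ of the optimum. This proves the first statement.
For the second, take unit costs and a parameter $k\ge1$, and run an EPTAS with
$\eps=\delta=1/(8k)$. The factor is then smaller than $1+1/k$. So we find a
cover with at most $k$ tasks whenever there is one, in time bounded by a
function of $k$ times a polynomial. By~\cite{CMW}, this implies
FPT${}={}$W[1]. \qed
\end{proof}

\section{Conclusion}

Total weighted completion time plus utilization cost admits an EPTAS on every
fixed number of related machines. With an unbounded number of machines it has
no EPTAS unless FPT${}={}$W[1], but it has a PTAS whenever $\Delta$ is
polynomially bounded.

The remaining case for related machines, in which both $m$ and $\Delta$ are
unrestricted, is at least as hard to approximate as UFP-cover. A more modest
question is whether the running time in Theorem~\ref{thm:main} can be improved
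to $f(m,\eps)|I|^{O(1)}$. Our arguments use that jobs of equal weight can be
ordered by size. This fails with release dates and on unrelated machines, and
we leave both settings open.

\end{document}
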